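\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\title[Birationality of BHK mirrors by substitution]
{Birationality of Berglund--H\"ubsch--Krawitz Mirrors by a Single Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shoemaker's theorem that multiple Berglund--H\"ubsch--Krawitz mirrors are birational. The proof works directly from the definition of the dual group and gives a formula for the birational map.
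\end{abstract}

\maketitle

\small
\tableofcontents
\normalsize

\setcounter{section}{-1}

\section{Introduction}

Mirror symmetry arranges Calabi--Yau spaces in pairs, but the known recipes can attach several different mirrors to one family. The Berglund--H\"ubsch--Krawitz (BHK) construction \cite{BH, Kr} is a basic source of such \emph{multiple mirrors}. Its input is an invertible polynomial $W$ and a group $G$ of diagonal symmetries. When $(W,G)$ is of Calabi--Yau type (CY-type), it defines an orbifold $[Z_W]$ in a quotient of weighted projective space. Transposing the exponent matrix of $W$ leads to a second orbifold $[Z_{W^T}]$, and Chiodo and Ruan \cite{CR} showed that the two have mirror Hodge numbers.

Replacing $W$ by another $G$-invariant invertible polynomial with the same weights only deforms $[Z_W]$, yet it can move $[Z_{W^T}]$ to a different ambient space. Following a suggestion of Iritani, Shoemaker \cite{Sh} proved that the birational type of the mirror does not change. We reprove this in the formulation of Kelly \cite{Ke}, which does not assume that the weights agree.

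\begin{theorem}[$=$ Theorem~\ref{t:main}]
If $(W,G)$ and $(W',G)$ are invertible and of CY-type, then the orbifolds $[Z_{W^T}]$ and $[Z_{{W'}^T}]$ are birational.
\end{theorem}

Let $E$ be the exponent matrix of $W$. The proof consists in writing Laurent monomials on the mirror as $Y^{Ev}$ with $v\in\QQ^{n+1}$. Since the dual group $G^T$ is defined by means of $E^{-1}$, the matrix cancels. In terms of $v$, neither the invariant monomials nor the equation of the mirror depend on $W$.

The earlier proofs each build an auxiliary model and then identify it with the BHK mirror. Shoemaker constructs a pair of dual fans and computes their class group sequences. Kelly covers both mirrors by a Fermat hypersurface, using Shioda maps and a theorem of Bini, and compares the covering groups. The simplest proof we know of is Clarke's \cite{Cl}. It uses duality for diagonalizable groups to factor the exponent matrix, defines a dual group by transposing the factorization, and shows in an appendix that this group is Krawitz's. (Clarke's duality also covers non-invertible polynomials, which we do not consider.)

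As in \cite{Sh} and \cite{Cl}, we show that the mirrors share a hypersurface in a torus, and it is the same hypersurface. What we remove is the auxiliary model and the comparison with it, which make up most of those proofs. We never need to identify $G^T$ with another group. We only let its elements act on a monomial.

\begin{example}\label{ex}
Following \cite{Sh}, take the Fermat quintic and the chain quintic $X_0^4X_1+X_1^4X_2+X_2^4X_3+X_3^4X_4+X_4^5$, and let $G$ be the group of scalar fifth roots of unity. The mirrors are
\begin{gather*}
\{Y_0^5+Y_1^5+Y_2^5+Y_3^5+Y_4^5=0\}\subset[\PP^4/(\ZZ/5\ZZ)^3],\\
\{Y_0^4+Y_0Y_1^4+Y_1Y_2^4+Y_2Y_3^4+Y_3Y_4^5=0\}\subset[\PP(64,48,52,51,41)].
\end{gather*}
In either equation, divide the five terms by $Y_0\cdots Y_4$ and call the results $u_0,\ldots,u_4$. These functions identify a dense open subset of each mirror with
\[\{u_0+\cdots+u_4=0,\ \ u_0\cdots u_4=1\}\subset\CC^5\]
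(see Remark~\ref{r:map}).
\end{example}

\subsection{Organization of the paper}
Section~\ref{s:background} recalls the definitions. Section~\ref{s:monomials} lists the invariant monomials on the mirror, and section~\ref{s:mirrors} deduces the theorem.

\section{Berglund--H\"ubsch--Krawitz mirror symmetry}\label{s:background}

\begin{convention}
All spaces are algebraic over $\CC$, and brackets indicate stacks. Two orbifolds are \emph{birational} if they have isomorphic dense open substacks. Indices run from $0$ to $n$, where $n\geq1$. Vectors are columns, $\eps_0,\ldots,\eps_n$ is the standard basis, and $Y^a=\prod_i Y_i^{a_i}$ for $a\in\ZZ^{n+1}$.
\end{convention}

An \emph{invertible} polynomial is a nondegenerate quasi-homogeneous polynomial
\[W=\sum_{i=0}^n\prod_{j=0}^n X_j^{e_{ij}}\]
whose exponent matrix $E=(e_{ij})$ has an inverse $E^{-1}=(e^{ij})$ over $\QQ$. Let $c_0,\ldots,c_n$ be its weights, positive integers with no common factor, and let $d$ be its degree. The group $\on{Aut}(W)$ consists of the diagonal matrices fixing $W$, or equivalently fixing each monomial of $W$. It contains the matrix $j_W$ with entries $\exp(2\pi\sqrt{-1}\,c_i/d)$.

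\begin{definition}
A pair $(W,G)$ with $G\leq\on{Aut}(W)$ is of \emph{CY-type} if $\sum_i c_i=d$ and $\langle j_W\rangle\leq G\leq SL_{n+1}(\CC)$.
\end{definition}

Fix such a pair. The transpose polynomial is
\[W^T:=\sum_{j=0}^n\prod_{i=0}^n Y_i^{e_{ij}}=\sum_{j=0}^n Y^{E\eps_j}.\]
Write $\bar c_0,\ldots,\bar c_n$ for its weights and $\bar d$ for its degree. As always in the BHK construction, these are positive, so that they define a weighted projective stack $[\PP_{W^T}]$. Let $\bar\rho_i$ be the diagonal matrix with entries $\exp(2\pi\sqrt{-1}\,e^{ij})$, $0\le j\le n$. The dual group is
\[G^T:=\Big\{\prod_{i=0}^n\bar\rho_i^{\,s_i}\ \Big|\ s\in S_G\Big\},
\quad\text{where}\quad
S_G:=\{s\mid X^s\text{ is $G$-invariant}\}.\]
(The argument below reads the same whether or not negative exponents are allowed in $S_G$.) With $\widetilde{G^T}=G^T/\langle j_{W^T}\rangle$, the \emph{BHK mirror} is
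\[[Z_{W^T}]:=\{W^T=0\}\subset[\PP_{W^T}/\widetilde{G^T}]=[(\CC^{n+1}-\{0\})/\Gamma].\]
Here $\Gamma$ is the closed subgroup of $\TT:=(\CC^*)^{n+1}$ generated by the finite group $G^T$ and the scalings $(\lambda^{\bar c_0},\ldots,\lambda^{\bar c_n})$, $\lambda\in\CC^*$. See \cite{CR} or \cite[\S2.3]{Ke} for this presentation.

We use one textbook fact \cite[\S\S6, 8]{Bor}. A closed subgroup $\Gamma\leq\TT$ acts freely on $\TT$, and the quotient $[\TT/\Gamma]=\TT/\Gamma$ is a torus whose coordinate ring has the $\Gamma$-invariant Laurent monomials as a basis.

\section{Invariant monomials on the mirror}\label{s:monomials}

Consider the additive group
\[N_G:=\Big\{v\in\QQ^{n+1}\ \Big|\ \sum_{j=0}^n v_j=0\text{ and }s\cdot v\in\ZZ\text{ for all }s\in S_G\Big\}.\]
It depends only on $G$, and it contains each $\eps_j-\eps_0$.

\begin{remark}
The integrality condition is a form of the pairing by which Krawitz \cite{Kr} defines $G^T$. It is used to list deformations of the mirror in \cite[\S2]{BBK}. The group $N_G$ is the degree zero part of one of Borisov's dual lattices \cite[\S2.3]{Bo}. We need no result from these papers.
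\end{remark}

\begin{lemma}\label{l:monomials}
The $\Gamma$-invariant Laurent monomials are exactly the $Y^{Ev}$ with $v\in N_G$.
\end{lemma}

\begin{proof}
The monomials of $W$ are $G$-invariant, so the rows of $E$ lie in $S_G$. Hence $Ev\in\ZZ^{n+1}$ for every $v\in N_G$.

Now let $a\in\ZZ^{n+1}$ be arbitrary and put $v=E^{-1}a$. The element $\prod_i\bar\rho_i^{\,s_i}$ of $G^T$ multiplies $Y^a$ by
\[\exp\Big(2\pi\sqrt{-1}\sum_{i,j}s_ie^{ij}a_j\Big)=\exp(2\pi\sqrt{-1}\,s\cdot v).\]
Each term $Y^{E\eps_j}$ of $W^T$ has degree $\bar d$, so $Y^a=Y^{Ev}$ has degree $\bar d\sum_jv_j$. Thus $Y^a$ is $G^T$-invariant and of degree zero if and only if $v\in N_G$.
\end{proof}

\section{Multiple mirrors}\label{s:mirrors}

Let $\CC[N_G]$ be the group algebra of $N_G$, with basis $\{t^v\}_{v\in N_G}$, and set
\[U_G:=\Big\{\sum_{j=0}^n t^{\eps_j-\eps_0}=0\Big\}\subset\on{Spec}\CC[N_G].\]

\begin{theorem}\label{t:main}
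If $(W,G)$ and $(W',G)$ are invertible and of CY-type, then $[Z_{W^T}]$ and $[Z_{{W'}^T}]$ each have a dense open substack isomorphic to $U_G$. In particular they are birational.
\end{theorem}

\begin{proof}
Since $U_G$ depends only on $G$, it is enough to treat $W$. By Lemma~\ref{l:monomials}, the substitution $t^v\mapsto Y^{Ev}$ is an isomorphism from $\CC[N_G]$ to the coordinate ring of $\TT/\Gamma$. It sends $\sum_j t^{\eps_j-\eps_0}$ to $W^T/Y^{E\eps_0}$. It therefore identifies $U_G$ with the open substack of $[Z_{W^T}]$ on which $Y_0\cdots Y_n\neq0$.

This substack is dense provided no component of $\{W^T=0\}\subset\CC^{n+1}$ is a coordinate hyperplane, that is, provided no $Y_i$ divides $W^T$. Suppose $Y_i$ does, so that $e_{ij}\geq1$ for all $j$. Since $\sum_je_{ij}c_j=d=\sum_jc_j$, we get $e_{ij}=1$ for all $j$. Then $E^T(\bar d\eps_i)=(\bar d,\ldots,\bar d)^T=E^T\bar c$, so the weight vector $\bar c$ equals $\bar d\eps_i$. This is impossible, because all the weights are positive.
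\end{proof}

\begin{remark}\label{r:map}
If $E'$ is the exponent matrix of $W'$, the birational map matches the function $Y^{Ev}$ on the first mirror with the function $Y^{E'v}$ on the second, for each $v\in N_G$.

In Example~\ref{ex}, $N_G$ consists of the vectors of sum zero in $\ZZ^5+\ZZ q$, where $q=(\frac15,\ldots,\frac15)^T$. It is generated by the five vectors $\eps_j-q$, subject only to the relation that their sum is zero. The corresponding functions $Y^{E(\eps_j-q)}=Y^{E\eps_j}/(Y_0\cdots Y_4)$ are the $u_j$.
\end{remark}

\begin{remark}
The introduction of \cite{Ke} leaves open whether dropping the hypothesis of equal weights admits new CY-type examples. It does not. Let $q$, $q'$ and $p$ be the weight vectors of $W$, $W'$ and $W^T$, each divided by the corresponding degree. Since $j_{W'}\in G$ fixes $W$, the entries of $Eq'$ are positive integers, while those of $Eq$ equal $1$. So $E(q'-q)$ has nonnegative entries. But $p$ has positive entries, and $p\cdot E(q'-q)=\sum_j(q'_j-q_j)=0$. Hence $q'=q$.
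\end{remark}

\end{document}
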